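\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\Ht}{\operatorname{ht}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}

\begin{document}
\title{Elliptic Curves Determined By Their Mod 18 Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
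\maketitle

\begin{abstract}
Let $E$ be an elliptic curve over $\Q$. We prove that for a positive proportion of the values of $j(E)$, ordered by height, every elliptic curve over $\Q$ whose $18$-torsion is isomorphic to $E[18]$ as a Galois module is isomorphic to $E$. This determines the rational points on the corresponding twists of the modular curve $X(18)$. The result is unconditional and places no restriction on the second curve.
\end{abstract}

\section{Introduction And Notation}

Two elliptic curves $E,F$ over $\Q$ are $N$-congruent with power $r$ if some isomorphism of Galois modules $\phi:E[N]\to F[N]$ raises the Weil pairing to the power $r$. The pairs $(F,\phi)$ are the non-cuspidal points of a twist $X^r_E(N)$ of $X(N)$, which depends only on $r$ modulo squares.

Mazur [M] asked whether non-isogenous curves can be $N$-congruent when $N\ge7$. Much of the work on his question produces examples. Infinite families were found by Halberstadt and Kraus [HK] for $N=7$, by Chen [C] for $N=8$, by Fisher [F1], [F2] for $N=9,11,13$, and by Frengley [Fr] for $N=12$. Isolated examples exist for $N=17$ [F3].

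The Frey--Mazur conjecture goes in the other direction. It predicts that $N$-congruent curves over $\Q$ are isogenous once $N$ is large. Analogues over function fields were proved by Bakker and Tsimerman [BT] and by Sajadi [Sa]. Over $\Q$, Cremona and Freitas [CF] checked it for primes $N\ge19$ when both conductors are at most $500000$, and the rational points of some individual twists have been determined, see for example Studnia [St]. We know of no $N$ for which the prediction had been proved for a positive proportion of all $E$. The difficulty is that $F$ may be enormously larger than $E$, so that one cannot dispose of it by counting pairs of curves.

In this paper we prove such a result for $N=18$, and hence for every multiple of $18$. Congruences are preserved by simultaneous quadratic twists, so we count $j$-invariants. The height of $j=u/v$ in lowest terms is $\Ht(j)=\max(|u|,|v|)$. There are $(12/\pi^2+o(1))B^2$ rational numbers of height at most $B$.

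We write $G_\Q$ and $G_p$ for the absolute Galois groups of $\Q$ and $\Q_p$, and $I_p$ for the inertia group. For $D\in\Q^*$, let $M_D$ be $\Z/3\Z$ twisted by the character of $\Q(\sqrt D)$. Thus $M_{-3}=\mu_3$. An element of $H^1(\Q,\mu_3)=\Q^*/\Q^{*3}$ is \emph{supported on} an integer if it is a product of powers of the primes dividing that integer. Commutators in groups are $[a,b]=aba^{-1}b^{-1}$.

Our results are the following.

\begin{theorem}
There is a set $\mathcal J\subset\Q$, of positive lower density with respect to height, with the following property. If $E$ and $F$ are elliptic curves over $\Q$ with $j(E)\in\mathcal J$ and $E[18]\cong F[18]$ as Galois modules, then $E\cong F$ over $\Q$.
\end{theorem}

\begin{theorem}
The set $\mathcal J$ can be chosen so that, whenever $j(E)\in\mathcal J$, the only rational point of $X^1_E(18)$ is the tautological one and $X^{-1}_E(18)$ has no rational point.
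\end{theorem}

Congruences also govern split Jacobians, and visibility in the sense of Cremona and Mazur [CM].

\begin{corollary}
Let $j(E)\in\mathcal J$ and let $N$ be a multiple of $18$. Then no genus $2$ curve over $\Q$ has an optimal map of degree $N$ to $E$, and no element of order $N$ in $H^1(\Q,E)$ is visible in an abelian surface.
\end{corollary}

\noindent{\bf Remark}. We do not obtain density one, and the proportion is small and not computed. The ordering by $\Ht(j)$ is essential to our proof, which does not apply to the ordering by Weierstrass coefficients.
\medskip

The nearest result in form is that of Poonen and Stoll [PS] on hyperelliptic curves with a single rational point, which uses Chabauty's method. We do not use the Jacobian of $X_E^r(18)$. Instead we attach to $j$ a hypergeometric Galois representation, as in Darmon's programme [D]. The representation attached to $j(F)$ is unramified at the bad primes that $F$ does not share with $E$, apart from $2$ and $3$. We compare the two representations one layer at a time, as in the Faltings--Serre method [Fa], [Li]. The point is that the infinitely many layers give rise to only three Selmer problems, and that these concern only rational numbers modulo cubes and cubic fields.

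Section 2 describes the representation. In Section 3 we carry out the comparison and obtain a criterion for $E$ to be determined by $E[18]$. The estimates needed to verify it are in Section 4, on cubic residues, and Section 5, on binary cubic forms. The proofs of the results above are completed in Section 6.

\section{A 3-Adic Representation Of The $j$-Line}

In this section we construct the representation and describe its image. Let $U=\mathbb P^1\setminus\{0,1728,\infty\}$ over $\Z[1/6]$, and put
$$f_j(X)=X^3-3j(j-1728)X-2j(j-1728)^2,\qquad \disc f_j=432^2j^2(j-1728)^3.$$
The curve $E_j:Y^2=f_j(X)$ has invariant $j$. Let $A_j$ be the quotient of the Jacobian of $Y^9=f_j(X)$ by the image of the Jacobian of $Y^3=f_j(X)$. This is an abelian scheme of dimension $6$ over $U$ with an action of $\mu_9$. Its rational $3$-adic Tate module has dimension $2$ over $K=\Q_3(\mu_9)$.

Let $\Pi=\pi_1(U_\Q)$ and $\Pi^g=\pi_1(U_{\bar\Q})$. The group $\Pi$ acts on this Tate module semilinearly, acting on $K$ through the cyclotomic character mod $9$. From $A_j$ and $E_j[18]$ we obtain
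$$\rho:\Pi\to\PGL_2(K)\rtimes\Gal(K/\Q_3),\qquad \rho_{18}:\Pi\to\GL_2(\Z/18\Z)/\{\pm I\}.$$
Write $\Gamma=\rho(\Pi^g)$. Each $j\in U(\Q)$ gives a section $s_j:G_\Q\to\Pi$, defined up to conjugation by $\Pi^g$.

The geometric monodromy of $A_j$ is the reduced Burau representation of the braid group on the roots of $f_j$, at a primitive $9$th root of unity $\zeta$ (see [McM]). The standard generators act by
$$b_1=\begin{pmatrix}-\zeta&1\\0&1\end{pmatrix},\qquad b_2=\begin{pmatrix}1&0\\ \zeta&-\zeta\end{pmatrix}.$$
The centre acts by scalars, so on $\Pi^g$ both $\rho$ and $\rho_{18}$ factor through the usual surjection onto the profinite completion of $\PSL_2(\Z)$. Put
$$x=\zeta^{-6}b_1b_2b_1,\qquad y=\zeta(b_1b_2)^{-1},\qquad z=yx=\zeta^4b_1.$$
Up to conjugacy, these generate the images in $\Gamma$ of the inertia groups at $1728,0,\infty$. They have orders $2,3,18$, and so do the corresponding elements of $\PSL_2(\Z/18\Z)$.

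Let $a\mapsto\bar a$ be the involution of $K$ inverting $\zeta$. Then $\pi=\zeta^4-\zeta^{-4}$ is a uniformiser with $\bar\pi=-\pi$. For $n\ge1$ let
$$\Gamma_n=\left\{g=\begin{pmatrix}a&b\\ \bar b&\bar a\end{pmatrix}:\det g=1,\ g\equiv I\bmod\pi^n\right\},\qquad \gr_n=\Gamma_n/\Gamma_{n+1}.$$
These groups embed in $\PGL_2(K)$, and $g\mapsto(g-I)/\pi^n$ embeds $\gr_n$ in $M_2(\F_3)$. An element of $\Gamma_n\setminus\Gamma_{n+1}$ has \emph{degree} $n$, and its image in $\gr_n$ is its \emph{leading term}. Put
$$H=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad S=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
Group commutators induce Lie brackets on the $\gr_n$, and
\begin{equation}\label{br}
[H,J]=2S,\qquad [H,S]=2J,\qquad [J,S]=2H.
\end{equation}

\begin{lemma}\label{image}
In a suitable basis, $x=\operatorname{diag}(1,-1)$, the element $y$ has degree $1$ and leading term $-(H+J)$, and $\Gamma=\Gamma_1\rtimes\langle x\rangle$. The group $\Gamma_1$ is topologically generated by $y$ and $xyx$, and $(\Gamma_n)$ is its lower central series. We have $\gr_n=\langle H,J\rangle$ for odd $n$, and $\gr_n=\langle S\rangle$ for even $n$.
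\end{lemma}
\begin{proof}
Diagonalise $x$. As $y$ has trace $-1$ and $yx$ has trace $\pi$, the diagonal entries of $y$ are $(-1\pm\pi)/2$. As $\det y=1$, the other two entries have product $-\pi^2\epsilon^2/4$, where $\epsilon=(1+3/\pi^2)^{1/2}$ satisfies $\bar\epsilon=\epsilon\equiv1$ mod $\pi^4$. After rescaling the basis,
$$y=-\tfrac12I+\tfrac\pi2(H+\epsilon J)\in\Gamma_1.$$
The leading terms $-(H\pm J)$ of $y$ and $xyx$ span $\langle H,J\rangle$. The definition of $\Gamma_n$ shows that $\gr_n$ is contained in the stated space, and by \eqref{br} the iterated commutators of $y$ and $xyx$ fill this space.
\end{proof}

\begin{lemma}\label{cent}
Let $h\in\Gamma_1$ and $n\ge2$.

(i) Let $y_0\in\Gamma$ be conjugate to $y^{\pm1}$, let $\ell$ be the line spanned by its leading term, and let $C$ be its centraliser in $\Gamma_1$. The non-trivial elements of $C$ have odd degree and leading term in $\ell$. Every element of $\PGL_2(K)$ commuting with $y_0$ centralises $C$. If $[h,y_0]\in\Gamma_n$ then $h\in\Gamma_{n-1}C$.

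(ii) Let $\iota\in\Gamma$ be an involution and let $C$ be its centraliser in $\Gamma_1$. Then $C$ is abelian, and its non-trivial elements have odd degree and leading term $\pm H$. If $[h,\iota]\in\Gamma_n$ then $h\in\Gamma_nC$.

(iii) The element $z^6$ has degree $3$ and leading term $\pm H$.
\end{lemma}
\begin{proof}
(i) We may take $y_0=y$. By \eqref{br}, the bracket with $H+J$, as a map $\gr_m\to\gr_{m+1}$, is injective for even $m$ and has kernel $\ell$ for odd $m$. This gives the first assertion. Since $y$ has non-zero trace, a matrix commuting with it projectively lies in the commutative ring $K[y]$. This gives the second. For integral $t=\bar t\neq0$, the element $(1+3t^2)^{-1/2}(I+t(2y+I))$ lies in $C$, and every odd degree occurs in this way. If $[h,y]\in\Gamma_n$ and $h$ has degree less than $n-1$, then its leading term is in $\ell$, so we can raise its degree by multiplying on the right by an element of $C$. This gives the third.

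(ii) Since $\Gamma_1$ is pro-$3$, the involution $\iota$ is conjugate to $x$ under $\Gamma_1$, and its fixed points on $\Gamma_1/\Gamma_n$ lift to $\Gamma_1$. The centraliser of $x$ consists of the diagonal matrices.

(iii) The element $z^6$ centralises the involution $z^9$, and its eigenvalues are the primitive cube roots of unity.
\end{proof}

\begin{lemma}\label{modules}
(i) The quotient $\Gamma/\Gamma_2$ of $\Pi^g$ is the quotient $S_3\times\Z/3\Z$ of $\PSL_2(\Z/6\Z)$. Its two factors correspond to the splitting field of $f_j$ and to the cover $j^{1/3}$. Moreover $\rho(\Pi^g\cap\ker\rho_{18})=\Gamma_2$.

(ii) Let $j\in U(\Q)$ and $D=j-1728$, and let $G_\Q$ act on $\gr_n$ by conjugation through $\rho s_j$. Then $\gr_n=\langle H\rangle\oplus\langle J\rangle\cong\mu_3\oplus M_D$ for odd $n$, and $\gr_n\cong M_{-3D}$ for even $n$.
\end{lemma}
\begin{proof}
(i) The subgroup of index $2$ in $\PSL_2(\Z)$ is $\Z/3\Z*\Z/3\Z$, and its commutator subgroup is the kernel of both quotient maps. The group $\Gamma/\rho(\Pi^g\cap\ker\rho_{18})$ is a quotient of $S_3\times\PSL_2(\Z/9\Z)$ having a $3$-subgroup of index at most $2$. As $\PSL_2(\Z/9\Z)$ has abelianisation $\Z/3\Z$, its image there is a $3$-group of order at most $3$. The last assertion follows.

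(ii) Let $\chi$ be the cyclotomic character mod $3$. An element $g$ of $\Pi$ normalises each $\Gamma_n$, and preserves the eigenlines $\langle H\rangle$ and $\langle J\rangle$ of $x$ in $\gr_1$. It carries $y$ to a $\Gamma$-conjugate of $y^{\chi(g)}$, so it acts on $H$ by $\chi(g)$. The line $\langle J\rangle$ is $A_3\subset S_3$, on which $G_\Q$ acts by the character of $\Q(\sqrt{\disc f_j})=\Q(\sqrt D)$. The case of general $n$ follows from \eqref{br}.
\end{proof}

For $b=0,1728,\infty$ let $t_b$ be $j$, $j-1728$ and the Tate parameter, respectively. From now on we replace $\Pi$ and $\Pi^g$ by their images under $(\rho,\rho_{18})$.

\begin{lemma}\label{local}
Let $p\ge5$ and $j\in U(\Q)$. If $j\in U(\Z_p)$ then $s_j$ is unramified at $p$. For each $b$ there is a generator $\gamma_b$ of an inertia group at $b$, and an unramified homomorphism $s_b:G_p\to\Pi$ acting on $\langle\gamma_b\rangle$ by the cyclotomic character, with the following property. If $j$ reduces to $b$ modulo $p$, then $s_j|_{G_p}$ is $\Pi^g$-conjugate to
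$$g\mapsto\gamma_b^{\kappa(g)}s_b(g),$$
where $\kappa$ is a Kummer cocycle of $t_b(j)$ modulo $18$. In a suitable basis, $\rho_{18}(\gamma_\infty)=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\rho_{18}s_\infty$ is diagonal.
\end{lemma}
\begin{proof}
Both representations come from $\pi_1(U)$. By Abhyankar's lemma [GM], the \'etale covers of $\Z_p[[t_b]][1/t_b]$ are generated by unramified extensions of $\Z_p$ and by roots of $t_b$ of order prime to $p$. Let $s_b$ be the section fixing a compatible system of such roots, and specialise $t_b$. The last statement is the description of the torsion of the Tate curve.
\end{proof}

\begin{lemma}\label{height}
If $j,j'\in U(\Q)$ and $\rho s_j$, $\rho s_{j'}$ are $\Gamma$-conjugate, then $\Ht(j')\ll\Ht(j)^{3/2}$.
\end{lemma}
\begin{proof}
Over $\Q(\mu_9)$, the Tate modules of $A_j$ and $A_{j'}$ differ by a character with values in $K^*$. The determinant has finite order on the geometric fundamental group, so this character has finite order. By Faltings' isogeny theorem [Fa], $A_j$ and $A_{j'}$ are isogenous over $\bar\Q$, and hence over a field of bounded degree [Si]. By Masser and W\"ustholz [MW], some isogeny between them has degree bounded by a fixed polynomial in the stable Faltings height $h(A_j)$. Therefore $h(A_{j'})\le h(A_j)+O(\log(2+|h(A_j)|))$.

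The family $A_j$ is not isotrivial, since $\Gamma$ is infinite. The Faltings height agrees with an ample Weil height on the Satake compactification up to a logarithmic error [Fa, \S3]. Applying this to the principally polarised family $(A_j\times A_j^\vee)^4$ gives $h(A_j)=(c+o(1))\log\Ht(j)$ with $c>0$. The lemma follows.
\end{proof}

\section{Cocycles}

We now compare the representations attached to two congruent curves. Let $B$ be large and let $\mathcal B$ be the set of pairs of integers with $B/2<u,v\le B$. Put
$$j=u/v,\qquad w=u-1728v,\qquad D=j-1728=w/v.$$
We call $(u,v)\in\mathcal B$ \emph{admissible} if $uvw$ is squarefree and prime to $6$. In this section $(u,v)$ is admissible, $j(E)=j$, and $F$ is $18$-congruent to $E$, with invariant $j'$.

If $p\mid u$, then $-3D$ has a unique square root in $\Z_p$ congruent to $-72$. It identifies $M_{-3D}$ with $\Z/3\Z$ over $\Q_p$, and $M_D=\mu_3\otimes M_{-3D}$ with $\mu_3$. So we have a map
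$$\loc_p:H^1(\Q,M_D)\to\Q_p^*/\Q_p^{*3}.$$
Let $\lambda\in H^1(\Q,M_D)$ be the class given over $\Q(\sqrt{-3D})$ by the Kummer generator $jD(D+24\sqrt{-3D})$. This is the radicand in Cardano's formula for $f_j$. So we can fix the isomorphism $\langle J\rangle\cong M_D$ in such a way that the roots of $f_j$ form a torsor of class $\lambda$. We fix $\langle H\rangle\cong\mu_3$ by means of the cover $j^{1/3}$. Since $1728$ is a cube,
\begin{equation}\label{card}
\loc_p\lambda=2j\qquad\text{for all }p\mid u.
\end{equation}

\begin{lemma}\label{start}
We have $j'\in U(\Q)$. At primes dividing $u,w,v$, the invariant $j'$ reduces to $0,1728,\infty$ respectively, and $\rho s_{j'}$ is unramified outside $6uvw$. Suppose that
\begin{itemize}
\item[(A)] $2$ is a non-cube modulo some prime dividing $u$.
\end{itemize}
Then we can choose $s_{j'}$ so that $\rho_{18}s_{j'}=\rho_{18}s_j$.
\end{lemma}
\begin{proof}
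At a prime dividing $v$, inertia acts on $F[18]$ through a group of order at least $18$. So $j'$ is not integral there, and $j'\ne0,1728$. The representations $\rho_{18}s_j$ and $\rho_{18}s_{j'}$ are conjugate under $\GL_2(\Z/18\Z)$. Among the powers of $\gamma_0,\gamma_{1728},\gamma_\infty$, only those of $\gamma_0$ can have order $3$ modulo $2$, only those of $\gamma_{1728}$ can have order $2$ modulo $3$, and only those of $\gamma_\infty$ can have order $18$. Each $\gamma_b$ has the same order under $\rho$ as under $\rho_{18}$. The second sentence of the lemma now follows from Lemma \ref{local}.

After scaling, the conjugating matrix has determinant $\pm1$, and we must exclude $-1$. The cover $j^{1/3}$ corresponds to the quotient $\mu_3\rtimes\{\pm1\}$ of $\PGL_2(\F_3)$. So determinant $-1$ would give $j'=j^{-1}$ in $\Q^*/\Q^{*3}$. Let $p$ be a prime as in (A), so that $p\equiv1$ mod $3$. The computation \eqref{card} applies to $j'$ as well, and so
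$$\Q_p(\sqrt[3]{2j})=\Q_p(E[2])=\Q_p(F[2])=\Q_p(\sqrt[3]{2j'}).$$
Comparing valuations gives $2j^{-1}=(2j)^{-1}$ in $\Q_p^*/\Q_p^{*3}$, which contradicts (A).
\end{proof}

Assume (A), choose $s=s_j$ and $s'=s_{j'}$ with $\rho_{18}s=\rho_{18}s'$, and put $\sigma=\rho s$, $\sigma'=\rho s'$. Suppose that $\sigma'(g)\sigma(g)^{-1}\in\Gamma_n$ for all $g$, where $n\ge2$. By Lemma \ref{modules} this is true for $n=2$. Then
$$c(g)=\sigma'(g)\sigma(g)^{-1}\bmod\Gamma_{n+1}$$
is a cocycle with values in $\gr_n$, unramified outside $6uvw$. For odd $n$ we write its class as $(c_+,c_-)\in\Q^*/\Q^{*3}\times H^1(\Q,M_D)$. If $p\mid vw$, then $I_p$ acts non-trivially on $M_D$ and $M_{-3D}$, so these modules have no cohomology over $I_p$ or $G_p$.

Let $p\mid uvw$. By Lemma \ref{local}, on $G_p$ we can write
\begin{equation}\label{shape}
s=\gamma^{\kappa}s_b,\qquad s'=h\gamma^{\kappa'}s_bh^{-1}=h\gamma^{\kappa'-\kappa}s\,h^{-1},
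\end{equation}
where $h\in\Pi^g$, and $\gamma=\gamma_b$ and $s_b$ have been replaced by conjugates. Multiplying $h$ on the right by a power of $\gamma$ changes $\kappa'$ by a coboundary. Since $t_b(j)$ is a uniformiser, there is $\tau\in I_p$ with $s(\tau)=\gamma$. We also write $h,\gamma$ for their images in $\Gamma$.

\begin{lemma}\label{vw}
Let $n$ be odd and $p\mid vw$.

(i) If $n\ge5$ then $c_+$ is unramified at $p$. If also $p\equiv1$ mod $9$, it is a cube in $\Q_p$.

(ii) If $n=3$ then $c_+$ is a cube in $\Q_p$ for $p\mid w$, and lies in $\langle j\rangle\subset\Q_p^*/\Q_p^{*3}$ for $p\mid v$.
\end{lemma}
\begin{proof}
Let $\iota$ be the involution in $\langle\gamma\rangle$ and $C$ its centraliser in $\Gamma_1$. Replacing $h$ by $h\gamma$ if necessary, we have $h\in\Gamma_1$. From $\sigma'(\tau)^9\equiv\sigma(\tau)^9$ we get $[h,\iota]\in\Gamma_n$, and so $h\in\Gamma_nC$ by Lemma \ref{cent}.

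(i) After changing $c$ by a coboundary we may assume $h\in C$. Then $h$ commutes with $\gamma$. Since $\langle\gamma\rangle\cap\Gamma_4=1$, the cocycle vanishes on every $g$ for which $\sigma(g)$ commutes with $h$. In particular it vanishes on $I_p$. If $p\equiv1$ mod $9$, then $\sigma(g)$ lies in $\PGL_2(K)$ and commutes with $\iota$, so it either centralises or inverts $C$. It acts trivially on $\langle H\rangle=\mu_3$, so it centralises $C$.

(ii) Let $p\mid w$. Then $\gamma^{\kappa'}=\gamma^\kappa$, as we see modulo $\Gamma_1$, and $h$ commutes with $\gamma$ in $\PSL_2(\Z/6\Z)=S_3\times A_4$. An involution is its own centraliser in $S_3$, and its centraliser in $A_4$ dies in $\Z/3\Z$. Hence $h\in\Gamma_2\cap\Gamma_3C=\Gamma_3$, and $c$ is a coboundary.

Let $p\mid v$. The equality $\rho_{18}s'(\tau)=\rho_{18}s(\tau)$ makes $\rho_{18}(h)$ upper triangular. Multiplying $h$ by a power of $\gamma$, we may assume $\rho_{18}(h)=\operatorname{diag}(a,a^{-1})$. Then $\rho_{18}s'=\rho_{18}s$ says that $a^2\kappa'=\kappa$. As $a\equiv\pm1$ mod $6$, we have $h\in\Gamma_2$ and $\kappa'-\kappa=6k\kappa$ for some integer $k$. As before $h\in\Gamma_3$. By Lemma \ref{cent}(iii), $c_+$ is locally a power of the Tate parameter, which equals $1/j$ modulo cubes.
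\end{proof}

\begin{lemma}\label{u}
Let $p\mid u$.

(i) Let $n$ be even. The class of $c$ is trivial over $\Q_p$ if $p\equiv2$ mod $3$, and over $\Q_p(\sqrt[3]{2j})$ if $p\equiv1$ mod $3$.

(ii) Let $n$ be odd. Then $\loc_pc_-=c_+$ in $\Q_p^*/\Q_p^{*3}$. This element lies in $\langle2j\rangle$ if $p\equiv1$ mod $9$, or if $n=3$ and $p\equiv1$ mod $3$.
\end{lemma}
\begin{proof}
Let $C$ and $\ell$ be as in Lemma \ref{cent}(i), for $y_0=\gamma$. The group $G_p$ acts on the odd graded pieces as the scalar $\chi$, and trivially on the even ones. Conjugation by $x$ moves $\ell$, so $\sigma'(\tau)\equiv\sigma(\tau)$ mod $\Gamma_2$ forces $h\in\Gamma_1$. Reading \eqref{shape} in $\gr_1$ and projecting onto $\ell$ shows that $\kappa'-\kappa$ is a coboundary modulo $3$. We absorb it into $h$, and then
$$c(g)=[h,\sigma(g)]\quad(g\in G_p),\qquad h=h_1h_0,\quad h_1\in\Gamma_{n-1},\quad h_0\in C.$$
For odd $n$, we have $c(\tau)=[h_1,\gamma]\in\ell$ by \eqref{br}.

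Suppose $p\equiv2$ mod $3$. If $n$ is even and $h\notin\Gamma_n$, then $h$ has odd degree. Frobenius acts by $-1$ in that degree, so its commutator with $h$ is not in $\Gamma_n$. This is a contradiction, so $h\in\Gamma_n$ and $c$ is a coboundary. If $n$ is odd, the image of $c$ in $H^1(\Q_p,\gr_n/\ell)=H^1(\Q_p,\mu_3)$ is unramified, hence zero.

Suppose $p\equiv1$ mod $3$. Then $c$ is a homomorphism on $G_p$, and $G_p$ is generated by $\tau$ and the subgroup $G'$ fixing $\Q_p(E[2])=\Q_p(\sqrt[3]{2j})$. Let $g\in G'$. The element $\sigma(g)$ commutes with $\gamma$, and by Lemma \ref{modules} it commutes with $x$ modulo $\Gamma_2$. So it fixes the generators $\gamma,x\gamma x$ of $\Gamma_1$ modulo $\Gamma_3$. By induction on commutators, it acts trivially on $\Gamma_m/\Gamma_{m+2}$ for all $m$. Hence $[h_1,\sigma(g)]\in\Gamma_{n+1}$, and
$$c(g)\text{ is the image of }[h_0,\sigma(g)]\in C\cap\Gamma_n\qquad(g\in G').$$
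By Lemma \ref{cent}(i), this is zero for even $n$, lies in $\ell$ for odd $n$, and is zero if $p\equiv1$ mod $9$. It is also zero if $n=3$, since $C\subset\langle\gamma\rangle\Gamma_3$.

It remains to compare $c_+$ and $c_-$. In both cases we have shown that the local class comes from $H^1(\Q_p,\ell)$. The line $\ell\subset\mu_3\oplus M_D$ is the graph of one of the two local isomorphisms $M_D\to\mu_3$. It is the image of $I_p\to\gr_1$, a map whose coordinates are the restrictions of $j$ and $\lambda$. By \eqref{card}, the isomorphism is therefore the one defining $\loc_p$.
\end{proof}

We collect the conditions on $c_+$, keeping only those at primes up to
$$W=B^{1/L^2},\qquad\text{where }L=\log\log B.$$
Let $\beta_p$ be $2j$, $1/j$ or $1$ according as $p$ divides $u$, $v$ or $w$. We say that a class in $\Q^*/\Q^{*3}$ \emph{passes at} $p$ if its image in $\Q_p^*/\Q_p^{*3}$ is a power of $\beta_p$. Define
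\begin{align*}
\Sigma_3&=\{\text{classes supported on }6uv\text{ passing at all }p\mid uvw\text{ with }p\le W,\ p\equiv1\bmod3\},\\
\Sigma_5&=\{\text{classes supported on }6u\text{ passing at all }p\mid uvw\text{ with }p\le W,\ p\equiv1\bmod9\}.
\end{align*}

\begin{proposition}\label{crit}
Let $B$ be large. Suppose that the admissible pair $(u,v)$ satisfies (A) and the following two conditions.
\begin{itemize}
\item[(B)] No non-zero $\xi\in H^1(\Q,M_{-3D})$, unramified outside $6u$, satisfies the conditions of Lemma \ref{u}(i) at all $p\mid u$.
\item[(C)] If $a\in\Sigma_3\cup\Sigma_5$, and $\xi\in H^1(\Q,M_D)$ is unramified outside $6u$ with $\loc_p\xi=a$ for all $p\mid u$, then $a=1$ and $\xi=0$.
\end{itemize}
Then $F\cong E$.
\end{proposition}
\begin{proof}
By Lemmas \ref{vw} and \ref{u}, the cocycle $c$ is a coboundary. By Lemma \ref{modules}(i), we can conjugate $s'$ by an element of $\Pi^g\cap\ker\rho_{18}$ with image in $\Gamma_n$ so that $\sigma'\equiv\sigma$ mod $\Gamma_{n+1}$. Repeating this and passing to the limit shows that $\sigma$ and $\sigma'$ are $\Gamma$-conjugate. So $\Ht(j')\ll B^{3/2}$ by Lemma \ref{height}.

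Write $j'=u'/v'$ in lowest terms. By Lemma \ref{start} we have $u'=k_1u$, $v'=k_2v$ and $u'-1728v'=k_3w$, with integers $k_i\ll B^{1/2}$. Then $(k_1-k_3)u=1728(k_2-k_3)v$, so $u$ divides $k_2-k_3$. Hence $k_1=k_2=k_3$ and $j'=j$.

Thus $F$ is the twist of $E$ by a character $\psi$ with $\psi^2=1$. The projective image of $G_\Q$ on $E[3]$ is all of $\PGL_2(\F_3)$, by inertia at primes dividing $v$ and $w$ and by the determinant. An isomorphism $E[3]\cong E[3]\otimes\psi$ is central in this group. So it is a scalar, and $\psi=1$.
\end{proof}

\section{Cubic Residues}

In this section we estimate $\Sigma_3$ and $\Sigma_5$. We say that \emph{almost all} pairs of some kind have a property if it fails for $o(B^2)$ of them. We write $\omega_1,\omega_2,\omega_9$ for the number of prime factors $p\le W$ with $p\equiv1$ mod $3$, $p\equiv2$ mod $3$, $p\equiv1$ mod $9$ respectively, and $\omega=\omega_1+\omega_2$.

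For almost all pairs in $\mathcal B$, no prime $p>W$ has $p^2\mid uvw$. Also, for almost all pairs, $uvw$ has at most $L^{1/4}$ prime factors above $W$, since the average number is $O(\log L)$. For the primes up to $W$ we use the model of Kubilius [K]. The \emph{state} of $(u,v)$ at $p$ is its class modulo $p^2$ if $p\mid uvw$, and is the symbol $*$ otherwise. In \emph{the model}, the classes modulo $p^2$ for $p\le W$ are independent and uniformly distributed.

\begin{lemma}\label{model}
Fix $\epsilon>0$. Let $q,q'$ be integers with no prime factor $p\le W$, and let $m,m'$ be uniformly distributed in intervals of length at least $B^\epsilon$. The joint distribution of the states of $(qm,q'm')$ differs from that in the model by $o(1)$ in total variation. The same holds, uniformly in $v$, if $v$ is fixed, only $u$ varies, and the primes dividing $6v$ are omitted.
\end{lemma}
\begin{proof}
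In the model, with probability $1-o(1)$, at most $4L$ states differ from $*$. To prescribe such a system of states is to impose a congruence of modulus at most $W^{8L}=B^{o(1)}$, and then to sift by the other primes up to $W$. The sieve has dimension at most $3$ and $\log B/\log W\to\infty$. So the fundamental lemma [FI, Ch.~6] gives $1+o(1)$ times the model probability, uniformly.
\end{proof}

Consider the non-real primitive ray class characters $\psi$ of $\Q$ or $\Q(\sqrt{-3})$ whose conductor has norm $N(\psi)\le B^5$. We call $\psi$ \emph{good} if
$$\Big|\sum_{N\mathfrak p\le W}\psi(\mathfrak p)/N\mathfrak p\Big|\le C_0\log L,$$
and \emph{bad} otherwise.

\begin{lemma}\label{good}
If the constant $C_0$ is large enough, then $\sum_{\psi\text{ bad}}N(\psi)^{-1/3}=o(1)$.
\end{lemma}
\begin{proof}
The functions $L(s,\psi)$ with $N(\psi)\le Q$ have altogether $O(Q^{O(\eta)})$ zeros with $\Re s\ge1-\eta$ and $|\Im s|\le Q$. This is the zero density estimate, see [TZ] with $n=1$. Fix a small $\eta>0$. Then all but $O(Q^{1/10})$ of these characters have no such zero, and for them the explicit formula gives
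$$\sum_{N\mathfrak p\le t}\psi(\mathfrak p)\log N\mathfrak p\ll(t^{1-\eta}+t/Q)\log^2(Qt).$$
This is $O(t/\log t)$ for $(\log Q)^{4/\eta}\le t\le\exp(Q^{1/4})$. For larger $t$ the same bound follows from the classical zero-free region, as $\psi$ is not real. The smaller primes contribute $O(\log L)$ to the sum defining goodness. So for each $Q\le B^5$ there are $O(Q^{1/10})$ bad characters with $N(\psi)\le Q$. Each fixed character is good for large $B$, and the lemma follows.
\end{proof}

We will also use that $\sum_{p\mid r}1/p\ll\log L$ for $r\le B^5$.

\begin{lemma}\label{dim}
For almost all admissible pairs,
$$\dim\Sigma_3\le\omega(uv)-\omega_1(uvw)+2L^{1/4},\qquad\dim\Sigma_5\le\omega(u)-\omega_9(uvw)+2L^{1/4}.$$
\end{lemma}
\begin{proof}
Let $\mathcal R$ be the set of primes at which a class must pass. Let $\mathcal C$ be the set of primes $p\le W$ dividing $uv$ in the first case, and $u$ in the second. Passing at $p$ is one linear condition over $\F_3$. It is enough to show that these conditions are independent on the group generated by $\mathcal C$.

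A non-trivial relation among them is a cubic Dirichlet character $\psi=\prod_{p\mid r}\psi_p$, whose conductor $r>1$ is a product of primes in $\mathcal R$, such that for each $p\in\mathcal C$
\begin{equation}\label{rel}
\psi(p)=1\ \text{ if }p\nmid r,\qquad \psi_p(p/\beta_p)\prod_{p'\mid r,\,p'\ne p}\psi_{p'}(p)=1\ \text{ if }p\mid r.
\end{equation}
Here $r\le B^4$. The existence of such a relation depends only on the states. So we may work in the model, conditioned on the event that $(uvw,6)=1$ and $p^2\nmid uvw$ for all $p\le W$. This event has probability $\gg1$, and the states remain independent.

The probability that $r\mid uvw$ is $O(r^{-1/2})$. By Lemma \ref{good} we may therefore ignore those $\psi$ which have a bad twist by a character modulo $9$. For the others, let $1_\psi$ be the indicator that $\psi$ is a relation. The expectation of $3^{|\mathcal C|-|\mathcal R|}1_\psi$ is a product over primes. Let $P_p$ be the probability that $p\in\mathcal R$.

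If $p\mid r$, the factor is $P_p/3$. Indeed, when $p\in\mathcal C$ the unit $p/\beta_p$ is uniformly distributed modulo $p$, so \eqref{rel} holds with probability $1/3$. If $p\nmid r$, we use that $1+2\Re\psi(p)$ is $3$ when $\psi(p)=1$ and $0$ otherwise. The factor is
$$1-\tfrac23P_p+\frac{e_p\Re\psi(p)}p+O(p^{-2}),$$
where $e_p$ depends only on $p$ modulo $9$. Expanding $e_p$ in characters modulo $9$ and summing over $\psi$, we find that the expectation of $3^{|\mathcal C|-|\mathcal R|}\sum_\psi1_\psi$ is at most
$$L^{O(1)}\sum_r\prod_{p\mid r}\tfrac23P_p\prod_{p\nmid r}\left(1-\tfrac23P_p\right)\le L^{O(1)}.$$
In both cases $|\mathcal C|-|\mathcal R|$ has mean $L/2+O(\log L)$ and variance $O(L)$. So it exceeds $L/4$ with probability $1-o(1)$, and a relation exists with probability $o(1)$.
\end{proof}

\begin{lemma}\label{primal}
Almost all admissible pairs with $\omega_1(uw)\ge\omega(v)+\sqrt L$ satisfy (A) and have the following property. If $a\in\Sigma_3\cup\Sigma_5$, $k\in\Z/3\Z$, and $a(2j)^{-k}$ is a cube in $\Q_p$ for all $p\mid u$, then $k=0$ and $a=1$.
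\end{lemma}
\begin{proof}
A non-trivial class $a'\in\Q^*/\Q^{*3}$ gives a cubic character $(a'/\cdot)_3$ of $\Q(\sqrt{-3})$. Its conductor has norm $O(r^2)$, where $r$ is the product of the primes $p\ge5$ occurring in $a'$. By Lemma \ref{good} we may fix a squarefree $v$, prime to $6$, for which all these characters with $a'$ supported on $6v$ are good. We may also assume that $v$ has at most $L^{1/4}$ prime factors above $W$.

We use the model for $u$ at the primes $p\le W$ with $p\equiv1$ mod $3$ and $p\nmid v$. The events $p\mid u$ and $p\mid w$ are disjoint, and each has probability $1/p$. Let $e(a',p)$ be $2$ if $a'$ is a cube modulo $p$, and $-1$ otherwise. For non-trivial $a'$ supported on $6v$ we have
\begin{equation}\label{sum}
\sum_pe(a',p)/p=O(\log L).
\end{equation}
So the primes modulo which $a'$ is a non-cube have reciprocal sum $L/3+O(\log L)$. Hence, with probability $1-o(1)$, each of the $26$ non-trivial classes in $\langle2,3,v\rangle$ is a non-cube modulo one of our primes dividing $u$, and modulo one dividing $w$. We assume this. It includes (A).

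The class $a_0=a(2j)^{-k}$ is supported on $6v$. If $a\in\Sigma_5$ then $a_0\in v^k\langle2,3\rangle$, so $a_0=1$ and $k=0$. Let $a\in\Sigma_3$. Since $j\equiv1728$ modulo $w$, the class $2^ka_0=aj^{-k}$ is a cube modulo each of our primes dividing $w$. If $a_0\in\langle2\rangle$, we again get $a_0=1$ and $k=0$.

Otherwise $a_0$ and $2^ka_0$ are both non-trivial. Fix $(a_0,k)$, and consider the event that they are cubes modulo all our primes dividing $u$ and $w$ respectively. The expectation of $3^{\omega_1(uw)}$ times its indicator is
$$\prod_p\left(1+\frac{e(a_0,p)+e(2^ka_0,p)}p\right)\le L^{O(1)}$$
by \eqref{sum}. There are at most $3^{\omega(v)+L^{1/4}+3}$ choices of $(a_0,k)$. So the probability that one of these events occurs with $\omega_1(uw)\ge\omega(v)+\sqrt L$ is $o(1)$.
\end{proof}

\section{Binary Cubic Forms}

The classes $\xi$ in Proposition \ref{crit} correspond to cubic fields whose discriminant is divisible by $vw$. Following Davenport and Heilbronn, we count them by binary cubic forms, for which we refer to [BST]. The divisor $v$ is about the square root of the discriminant, and this is too large for a direct count of lattice points. We use equidistribution on $\operatorname{Sp}_4$ instead.

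Let $\delta>0$ be a small absolute constant. Let $V$ be the space of binary cubic forms, with coordinates the coefficients of $X^3,X^2Y,XY^2,Y^3$, and let $\SL_2$ act on the right by substitution. Consider pairs $(f,q')$, where $f$ is an $\SL_2(\Z)$-class of irreducible integral forms with $|\disc f|\le10^7B^{2+2\delta}$, and $q'\in[B^{1-\delta},B]$ is a prime dividing $\disc f$. Then $f$ is non-zero modulo $q'$ and has a unique multiple root in $\mathbb P^1(\F_{q'})$. The integral forms vanishing doubly at this point form a lattice $\Lambda$ of index $q'^2$.

Fix a large constant $C_1$. We call $(f,q')$ \emph{balanced} if there is $h\in\SL_2(\R)$ such that $\|fh\|\le C_1|\disc f|^{1/4}$ and every non-zero vector of $\Lambda h$ has length at least $B^{1/2-50\delta}$.

\begin{lemma}\label{unbal}
The number of pairs which are not balanced is $O(B^{2-\delta})$.
\end{lemma}
\begin{proof}
Put $X_0=10^7B^{2+2\delta}$. By reduction theory, a class has a representative $f$ with $\|fh\|\le C_1|\disc f|^{1/4}$ for some $h$ in a Siegel set. If $\|h\|\asymp t$, its coefficients are
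$$O(X_0^{1/4}t^{-3}),\quad O(X_0^{1/4}t^{-1}),\quad O(X_0^{1/4}t),\quad O(X_0^{1/4}t^3).$$
The first coefficient is non-zero, so a box of this shape has $O(X_0)$ integral points. The forms $f(X+kY,Y)$ with $|k|\le t^2$ are distinct and lie in such a box. So a dyadic range of $t$ contains $O(X_0/t^2)$ classes. Each class has at most two primes $q'$. After discarding $O(B^{2-2\delta})$ pairs, we have $t\le B^{2\delta}$ and $\|f\|\le R=B^{1/2+7\delta}$.

If such a pair is not balanced, then $\Lambda$ has a non-zero vector $f'$ of length at most $r=B^{1/2-40\delta}$. Every such $f'$ is non-singular. For otherwise it has a multiple root $(X_1:Y_1)$, with coprime integers $X_1,Y_1\ll r^{1/2}$, reducing to the multiple root of $f$. Both partial derivatives of $f$ at $(X_1,Y_1)$ are then divisible by $q'$ and are $O(Rr)=o(q')$. So they vanish, which is impossible.

Let $N_\Lambda(r)$ be the number of non-zero vectors of length at most $r$. The last successive minimum of $\Lambda$ is $\gg q'^{1/2}$, and so
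$$N_\Lambda(R)\ll(R/r)^3(R/q'^{1/2})N_\Lambda(r)\le B^{149\delta}N_\Lambda(r).$$
A non-singular $f'$ of length at most $r$ lies in at most two of our lattices, since $q'\mid\disc f'$. So the sum of $N_\Lambda(r)$ over the lattices which occur is $O(r^4)$, and there are $O(B^{2-11\delta})$ remaining pairs.
\end{proof}

We need the following case of a theorem of Einsiedler, Margulis, Mohammadi and Venkatesh [EMMV, Theorem 1.5]. Let $\mathbf G$ be a simply connected semisimple group over $\Q$. Let $i:\SL_2\to\mathbf G$ be an embedding over $\Q$ whose image is a maximal subgroup, and let $g\in\mathbf G(\A)$. Give $\mathcal X=\mathbf G(\Q)\backslash\mathbf G(\A)$ and $\mathcal Y=i(\SL_2(\Q)\backslash\SL_2(\A))g$ their invariant probability measures. Then
\begin{equation}\label{emmv}
\Big|\int_{\mathcal Y}\varphi-\int_{\mathcal X}\varphi\Big|\ll\operatorname{vol}(\mathcal Y)^{-\kappa_0}\mathcal S(\varphi)\qquad(\varphi\in C_c^\infty(\mathcal X)),
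\end{equation}
where $\kappa_0>0$ and the implied constant do not depend on $i$ or $g$. Here $1/\operatorname{vol}(\mathcal Y)$ is the measure of the set of $h\in\SL_2(\A)$ for which $g^{-1}i(h)g$ lies in a fixed bounded neighbourhood of $1$. The Sobolev norm $\mathcal S(\varphi)$ is defined in [EMMV, Appendix A]. It is bounded by the supremum of the derivatives of $\varphi$ up to a fixed order, times fixed powers of the level of $\varphi$ and of the height of its support.

\begin{proposition}\label{equi}
Let $q'\in[B^{1-\delta},B]$ be prime and $B^2\le X\le10^7B^{2+2\delta}$. Let $\Psi\ge0$ be an $\SL_2(\hat\Z)$-invariant function on $V(\hat\Z)$. Suppose it is a sum of at most $B^\delta$ functions, each bounded by $1$ and with a period at most $B^{10\delta}$ and prime to $q'$. If $\delta$ is small enough, then
$$\sum_{\substack{(f,q')\text{ balanced}\\|\disc f|\le X}}\Psi(f)\ll\frac X{q'}\int_{V(\hat\Z)}\Psi+B^{1-\kappa_0/2}.$$
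\end{proposition}
\begin{proof}
The group $\SL_2$ preserves a symplectic form on $V$, which pairs the first coordinate with the fourth and the second with the third. Its image is maximal in $\mathbf G=\operatorname{Sp}(V)$, since $\mathfrak{sp}_4=\operatorname{Sym}^2\oplus\operatorname{Sym}^6$ and the image is its own normaliser. The matrix $a=\operatorname{diag}(1,1,q',q')$ multiplies the form by $q'$. Take $i(h)=aha^{-1}$, and let $g$ be $q'^{-1/2}a$ at the real place and $1$ elsewhere.

At the real place $g^{-1}i(h)g=h$. At a prime $p$, the element $i(h)$ preserves $V(\Z_p)$ exactly when $h$ preserves $V(\Z_p)a$. The group of such $h$ is $\SL_2(\Z_p)$ for $p\ne q'$, and is an Iwahori subgroup of index $q'+1$ for $p=q'$. So $\operatorname{vol}(\mathcal Y)\gg q'$.

Let $\Phi\ge0$ be a fixed smooth function of compact support on $V(\R)$, equal to $1$ on the ball of radius $2C_1$. Put $R_0=X^{1/4}q'^{-1/2}$ and define a function on $\mathcal X$ by
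$$\Theta(g')=\sum_{0\ne f\in V(\Q)}\Phi(fg'_\infty/R_0)\,\Psi'(fg'_{\rm fin}),$$
where $\Psi'(f)$ is $\Psi(fa)$ on $V(\hat\Z)$ and zero elsewhere. A point of $\mathcal X$ determines a lattice of covolume $1$ in $V(\R)$. Let $\varphi_0$ be a function of this lattice, with values in $[0,1]$ and with bounded derivatives, equal to $1$ when its shortest vector has length at least $B^{-50\delta}/2$ and to $0$ when that length is below $B^{-50\delta}/8$. One obtains it by convolving an indicator function with a fixed bump function.

We apply \eqref{emmv} to $\varphi=\varphi_0\Theta$, separately for each summand of $\Psi$. The levels, heights and derivatives are all $B^{O(\delta)}$. Since $0\le\varphi\le\Theta$, Siegel's mean value formula for $\operatorname{Sp}_4$ gives
$$\int_{\mathcal Y}\varphi\ll R_0^4\int_{V(\hat\Z)}\Psi+B^{-\kappa_0+O(\delta)}.$$
On the other hand, $\SL_2(\hat\Z)$ carries $V(\Z)a$ to each of the $q'+1$ lattices $\Lambda$ attached to the points of $\mathbb P^1(\F_{q'})$. Hence
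$$(q'+1)\int_{\mathcal Y}\varphi=\int_{\SL_2(\Z)\backslash\SL_2(\R)}\sum_\Lambda\varphi_0(q'^{-1/2}\Lambda h)\sum_{0\ne f\in\Lambda}\Phi(X^{-1/4}fh)\Psi(f)\,dh.$$
All terms are non-negative, and the stabiliser of a non-singular form has order at most $3$. On unfolding, each balanced pair with $|\disc f|\le X$ contributes $\gg\Psi(f)$.
\end{proof}

Let $\mathcal F$ be the set of admissible pairs with $\omega(w)\le2L$ which have the form
$$u=qm,\qquad v=q'm',\qquad q,q'\text{ primes in }[B^{1-\delta},B^{1-\delta/2}],\qquad q\equiv2\bmod3.$$
Let $m''$ be the product of the primes $p\le W$ dividing $w$. Then $m''=B^{o(1)}$, and so $T=mm'm''\le B^{3\delta}$. The \emph{type} of the pair consists of $m,m',m''$ and the class of $(u,v)$ modulo $T^2$.

We call $(u,v)$ \emph{exceptional} if $vw$ divides the discriminant of a form occurring in a pair which is not balanced. By Lemma \ref{unbal} and the divisor bound, there are $o(B^2)$ exceptional pairs.

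\begin{proposition}\label{count}
Fix a type and $\epsilon\in\{1,-3\}$, and put $M=M_{\epsilon D}$. For each $p\mid m$, identify $M$ over $\Q_p$ with $\mu_3$ or $\Z/3\Z$ as in Section 3, and fix a class $\xi_p\in H^1(\Q_p,M)$. The number of non-exceptional pairs of this type for which some non-zero $\xi\in H^1(\Q,M)$, unramified outside $6m$, has these localisations is
$$\ll\frac{B^2L^{O(1)}}{T^4(\log B)^3}\prod_{p\mid m}\frac1{|H^0(\Q_p,M)|}.$$
\end{proposition}
\begin{proof}
Let $d$ be the product of the primes $p\mid m$ at which $\xi_p$ is ramified. A torsor of class $\xi$ is the spectrum of a cubic field. Its ring of integers corresponds to an irreducible form $f$ with
$$\disc f=ed^2vw,$$
where $e$ divides $2^33^5$ and $e/\epsilon$ is a rational square. A square root of the discriminant of a form determines a cyclic ordering of its roots. So the formula $\sqrt{\disc f}=dv\sqrt{e/\epsilon}\sqrt{\epsilon D}$ makes the roots of $f$ a torsor under $M$. Its class is $\SL_2$-invariant and changes sign when the variables are exchanged. We may therefore assume that it is $\xi$.

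Fix $e$ and $v$. Then $f$ determines $w$ and $u$, and $(f,q')$ is balanced. We apply Proposition \ref{equi} with $X=10^7d^2B^2$.

For $p\mid T$, let $\Omega_p\subset V(\Z_p)$ be the set of maximal forms for which $\disc f/(ed^2v)$ is in the class modulo $p^2$ prescribed for $w$, and which have class $\xi_p$ if $p\mid m$. Two forms in $\Omega_p$ with the same discriminant have isomorphic torsors. Isomorphisms of cubic rings correspond to elements of $\GL_2(\Z_p)$, and so the two forms lie in one $\SL_2(\Z_p)$-orbit, with stabiliser $H^0(\Q_p,M)$. For $p\ge5$, the measure on $V(\Z_p)$ is the product of the measure on the discriminant and the measure of mass $1-p^{-2}$ on $\SL_2(\Z_p)$. This is the usual Jacobian formula, see [BST]. Hence
$$\prod_{p\mid T}\operatorname{vol}(\Omega_p)\le\frac1{d^2m'T^2}\prod_{p\mid m}\frac1{|H^0(\Q_p,M)|}.$$
The set $\Omega_p$ is defined modulo $p^3$ if $p\nmid m$. It is defined modulo $p^5$ if $p\mid m$: the discriminant has valuation at most $2$, so by Hensel's lemma forms congruent modulo $p^5$ differ by a substitution congruent to $1$ modulo $p$.

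A prime $p\le W$ not dividing $6T$ divides neither $w$ nor $u$. So $\disc f$ avoids the classes $0$ and $-1728ed^2v^2$ modulo $p$. These account for a proportion $2/p+O(p^{-2})$ of $V(\F_p)$. We majorise this condition by Brun's pure sieve, truncating the inclusion--exclusion at $2\lfloor50L\rfloor$ primes. The majorant is non-negative, has $B^{o(1)}$ terms of period $B^{o(1)}$, and has mean $\ll L^{O(1)}(\log B)^{-2}$.

Let $\Psi$ be the product of this majorant and the indicators of the $\Omega_p$. Since $q'm'=v\asymp B$, Proposition \ref{equi} bounds the number of forms by
$$\frac{BL^{O(1)}}{T^2(\log B)^2}\prod_{p\mid m}\frac1{|H^0(\Q_p,M)|}.$$
This is at least $B^{1-8\delta}$, so it absorbs the error term when $\delta$ is small. Finally, the type fixes $q'$ modulo $T^2/m'$. By the Brun--Titchmarsh inequality there are $\ll BL/(T^2\log B)$ choices of $v$.
\end{proof}

\section{The Curves $X^1_E(18)$ And $X^{-1}_E(18)$}

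We now verify the hypotheses of Proposition \ref{crit} for many pairs. Let $\mathcal G$ be the set of pairs in $\mathcal F$ with
\begin{equation}\label{ineq}
\begin{gathered}
\omega_2(u)\ge\sqrt L,\qquad\omega_9(uvw)\ge\omega_2(u)+\sqrt L,\\
\omega_1(uw)\ge\max(\omega_2(uv),\omega(v))+\sqrt L.
\end{gathered}
\end{equation}

\begin{lemma}\label{many}
We have $|\mathcal G|\gg B^2$.
\end{lemma}
\begin{proof}
Fix distinct primes $q,q'$ as in the definition of $\mathcal F$, and apply Lemma \ref{model} to $m,m'$. As in Lemma \ref{dim}, we condition on $(uvw,6)=1$ and on $p^2\nmid uvw$ for $p\le W$.

For each of $u,v,w$, count the prime factors $p\le W$ which are $1$ mod $9$, those which are $4$ or $7$ mod $9$, and those which are $2$ mod $3$. With $L'=\log\log W\sim L$, these counts have means and variances $L'/6$, $L'/3$ and $L'/2$, up to $O(1)$, and their covariances are $O(1)$. By the central limit theorem the nine counts are asymptotically independent and normal. So with probability $\gg1$, the count $\omega_9(w)$ exceeds its mean by between $10\sqrt L$ and $11\sqrt L$, and the other eight are within $\sqrt L$ of their means.

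Up to $O(1)$, both $\omega_9(uvw)$ and $\omega_2(u)$ have mean $L'/2$, and each of $\omega_1(uw)$, $\omega_2(uv)$, $\omega(v)$ has mean $L'$. So on this event \eqref{ineq} holds, and $\omega(w)\le2L$. Summing over $q,q'$ gives $\gg B^2\sum1/(qq')\gg B^2$ distinct pairs, and almost all of them are admissible.
\end{proof}

We now prove Theorem 1.1.
\begin{proof}
By Proposition \ref{crit} and Lemma \ref{many}, it suffices to show that almost all pairs in $\mathcal G$ satisfy (A), (B) and (C). We then let $\mathcal J$ be the set of the resulting $u/v$, for all large $B$. Discard the exceptional pairs, and those for which the conclusion of Lemma \ref{dim} or \ref{primal} fails. Then (A) holds. Fix the type of a remaining pair.

Suppose (B) fails, with class $\xi$. Since $q\equiv2$ mod $3$, the class is trivial at $q$ and so is unramified outside $6m$. At a prime $p\mid m$ there are three possible localisations if $p\equiv1$ mod $3$, and one otherwise, and the type determines them. Here $|H^0(\Q_p,M_{-3D})|=3$ for every $p\mid m$. So the sum of $\prod_{p\mid m}|H^0(\Q_p,M_{-3D})|^{-1}$ over the possible systems $(\xi_p)$ is at most $3^{-\omega_2(u)}\le3^{-\sqrt L}$.

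Suppose (C) fails, with classes $a$ and $\xi$. Let $k$ be the exponent of $q$ in $a$, and put $\xi'=\xi-k\lambda$. By \eqref{card},
$$\loc_p\xi'=a(2j)^{-k}\qquad\text{for all }p\mid u.$$
So $\xi'$ is unramified outside $6m$, and $\xi'\ne0$ by Lemma \ref{primal}. The type determines $q$ and $q'$ modulo $T$. It therefore determines $\Sigma_3$ and $\Sigma_5$ as sets of exponent vectors, together with the possible systems $(\loc_p\xi')_{p\mid m}$. By Lemma \ref{dim} and \eqref{ineq}, the number of these systems is at most
$$|\Sigma_3|+|\Sigma_5|\le2\cdot3^{\omega_1(u)-\sqrt L+2L^{1/4}}.$$
Here $\prod_{p\mid m}|H^0(\Q_p,M_D)|\ge3^{\omega_1(u)}$.

By Proposition \ref{count}, the number of remaining pairs of the given type for which (B) or (C) fails is therefore
$$\ll3^{-\sqrt L/2}B^2L^{O(1)}T^{-4}(\log B)^{-3}.$$
For given $m,m',m''$ there are at most $T^3$ types, since $m\mid u$, $m'\mid v$ and $m''\mid w$. The sum of $1/T$ over $m,m',m''\le B$ is $O((\log B)^3)$. So the total is $\ll3^{-\sqrt L/2}L^{O(1)}B^2=o(B^2)$.
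\end{proof}

We now prove Theorem 1.2.
\begin{proof}
The image of $G_\Q$ on $E[2]$ is $S_3$, by inertia at primes dividing $u$ and $v$. We have seen that its projective image on $E[3]$ is $\PGL_2(\F_3)$. So both modules are absolutely irreducible. It follows that the twists have no rational cusp, and that every Galois endomorphism of $E[2^a3^b]$ is a scalar. By Theorem 1.1, each rational point is thus a pair $(E,\phi)$ with $\phi$ a scalar. Its power is $\phi^2$. This is never $-1$ modulo $18$, and it is $1$ only for $\phi=\pm1$.
\end{proof}

Finally we prove Corollary 1.3. The argument for visibility follows Fisher [F4].
\begin{proof}
An optimal map of degree $N$ from a genus $2$ curve gives an $N$-congruence with power $-1$ [FK]. This is excluded by Theorem 1.2.

Let $E$ be contained in an abelian surface with quotient $F$. The visible classes are the image of the connecting map $F(\Q)\to H^1(\Q,E)$. The extension has finite order, so it is induced by a Galois homomorphism $\phi:F[k]\to E[k]$ for some $k$, and the connecting map is
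$$F(\Q)\to H^1(\Q,F[k])\xrightarrow{\phi}H^1(\Q,E[k])\to H^1(\Q,E).$$
Suppose its image has an element of order $18$. As $E[2]$ and $E[3]$ are irreducible, the $\{2,3\}$-primary part of $\phi$ has image $E[k']$ with $18\mid k'$. It therefore induces an isomorphism $F[k']\cong F[k]/k'F[k]\to E[k']$. By Theorem 1.1 we have $F\cong E$, and this isomorphism is a scalar. Then the $\{2,3\}$-primary part of the connecting map is zero, which is a contradiction.
\end{proof}

\noindent{\bf Remark}. Two things keep the argument from giving density one. Proposition \ref{count} allows ramification only at a divisor of $u$ of size at most $B^\delta$. Also, the last two inequalities in \eqref{ineq} compare quantities with the same mean, so they fail for a positive proportion of pairs.

\end{document}
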